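# Lucas sequences and a smallest set of homogeneous Garnir relations in types A and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a partition. Fayers presented the graded Specht module $S^\pi$ in type $A^{(1)}_{e-1}$ using one explicit relation for each Garnir node of $\pi$, with coefficients given by a hook formula. We extend this presentation to all quiver Hecke algebras of affine types $A$ and $C$, with arbitrary parameters and over any commutative ring. The integers in the hook formula become terms of a Lucas sequence.

We then show that nearly all of the relations are redundant, and determine exactly which columns of Garnir nodes must be kept. For the usual parameters over a field of characteristic $p>0$ these are columns $1,e,ep,ep^2,\dots$, together with column $2$ in type $C^{(1)}_\ell$, where $e=2\ell$. In characteristic zero, two relations for each pair of adjacent rows suffice in type $A$, and three in type $C$.

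## 1. Introduction

Most calculations with graded Specht modules start from the presentation of Kleshchev, Mathas and Ram [KMR], which imposes one homogeneous Garnir relation for each pair of vertically adjacent nodes. Fayers [F, Theorem 6.2] expanded these relations in the standard basis of the row permutation module. His coefficients $F(\lambda)$ count Dyck tilings and are given by a hook formula. His theorem concerns type $A$ with one particular choice of the defining polynomials $Q_{ij}$, and it retains every Garnir node.

Since then, Ariki, Park and Speyer [APS] have constructed Specht modules in type $C$. They proved a basis theorem in type $C_\infty$, and conjectured the Garnir relations and the basis in type $C^{(1)}_\ell$. Evseev and Mathas [EM] have shown, using deformations, that the cyclotomic algebras of affine type $C$ are cellular. According to [FH], forthcoming work of Mathas confirms the conjectured relations. These presentations also have one relation for each Garnir node.

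Our main result, Theorem 5.5, determines which relations are needed. For each quiver Hecke algebra of affine type $A$ or $C$ we give an explicit set $\mathcal C$ of positive integers, and prove that the Garnir relations in a given set of columns define all the Specht modules if and only if that set contains $\mathcal C$. Over a field, the number of relations for two adjacent rows falls from the length of the lower row to at most a logarithmic function of it, and is bounded in characteristic zero. This sharpens Fayers's theorem in its original setting, as well as the type $C$ presentation just mentioned.

On the way we find the relations themselves for arbitrary polynomials $Q_{ij}$, including deformed ones (Theorem 5.1). They depend on only two scalars $P$ and $N$. The coefficients are obtained from the hook formula by replacing each integer $h$ with the $h$th term of the Lucas sequence $[h+1]=P[h]-N[h-1]$. We use the deformation method of [EM]. The key calculation shows that, in a seminormal basis, each matrix entry of a brick transposition is a single telescoping product.

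Section 2 fixes notation. Section 3 proves two results about permutation modules for Iwahori–Hecke algebras, and Section 4 finds these modules inside modules for quiver Hecke algebras. In Section 5 we obtain the Garnir relations, compare them with earlier work, and remove the redundant ones.

## 2. Definitions

### 2.1. Quiver Hecke algebras

Let $\mathcal O$ be a non-zero commutative ring. We treat two types together, and $\equiv$ always denotes congruence modulo $e$.

* In **type $A$**, $e\ge2$, $I=\mathbb Z/e\mathbb Z$, and the *residue* $\bar x$ of an integer $x$ is its class in $I$.
* In **type $C$**, $e=2\ell\ge4$, $I=\{0,\dots,\ell\}$, and $\bar x\in I$ is defined by $x\equiv\pm\bar x$.

In both types $\bar x\ne\overline{x+1}$. For distinct $i,j\in I$, choose $x$ of residue $j$ and let $n_{ij}$ be the number of elements of $\{x-1,x+1\}$ of residue $i$. Thus $-n_{ij}$ is an entry of the Cartan matrix. We call $i,j$ *adjacent* if $n_{ij}>0$.

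Choose polynomials $Q_{ij}(u,u')=Q_{ji}(u',u)$ over $\mathcal O$, with $Q_{ii}=0$. For distinct non-adjacent $i,j$ we require $Q_{ij}$ to be a unit $t_{ij}$. For adjacent $i,j$ we require
$$Q_{ij}(u,u')=t_{ij}u^{n_{ij}}+t_{ji}u'^{\,n_{ji}}+\theta uu'+\text{lower terms}.$$
Here $t_{ij}$ and $t_{ji}$ are units, and $\theta=0$ unless $e=2$. The lower terms are a linear combination of $1$, of $u$ if $n_{ij}=2$, and of $u'$ if $n_{ji}=2$. It is convenient to set $t_{ii}=-1$.

The *quiver Hecke algebra* $R_n$ is generated by orthogonal idempotents $e(\mathbf i)$, $\mathbf i\in I^n$, with sum $1$, and elements $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with each other and with the idempotents. The element $\psi_r$ commutes with $y_s$ for $s\ne r,r+1$ and with $\psi_s$ for $|r-s|>1$, and $\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_r$, where $s_r=(r,r+1)$. The remaining relations are
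$$\begin{aligned}
(\psi_ry_{r+1}-y_r\psi_r)e(\mathbf i)&=(y_{r+1}\psi_r-\psi_ry_r)e(\mathbf i)=\delta_{i_ri_{r+1}}e(\mathbf i),\\
\psi_r^2e(\mathbf i)&=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\mathbf i),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\mathbf i)&=\delta_{i_ri_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\mathbf i).
\end{aligned}$$
Define $\psi_w$ using a fixed reduced expression for each $w\in\mathfrak S_n$. Then the elements $\psi_wy_1^{a_1}\cdots y_n^{a_n}e(\mathbf i)$ form a basis of $R_n$ [R, Theorem 3.7].

### 2.2. Contents and shuffles

Following [EM], a *content function* is a family $(c_x)_{x\in\mathbb Z}$ in $\mathcal O$ such that
$$Q_{i\bar x}(u,c_x)=t_{i\bar x}\prod_{z=x\pm1,\ \bar z=i}(u-c_z)\qquad\text{whenever }i\ne\bar x.\tag{2.1}$$
We always assume that one is given. The *graded case* is that in which the lower terms of the $Q_{ij}$ and all the $c_x$ are zero. It covers every graded quiver Hecke algebra of these types.

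A vector in an $R_n$-module has *weight* $\mathbf d\in\mathbb Z^n$ if it is fixed by $e(\bar{\mathbf d})$ and each $y_r$ acts on it as $c_{d_r}$.

Let $X_1,\dots,X_s$ be intervals of integers of total size $n$, and let $\mathbf d^0$ list them in turn, each in increasing order. Let $M(X_1,\dots,X_s)$ be the $R_n$-module generated by a vector $m$ of weight $\mathbf d^0$, subject to $\psi_rm=0$ whenever positions $r,r+1$ belong to the same interval.

For one interval this module is free of rank $1$, because (2.1) makes the right-hand sides of the quadratic and braid relations vanish. In general it is induced from such modules. So it has a basis $m_w=\psi_wm$, where $w$ runs over the *shuffles*, the permutations preserving the order within each interval. We call $w\mathbf d^0$ the *sequence* of $w$. The defining relations have the following usual consequences.

* **(S1)** If $s_{r_1}\cdots s_{r_l}$ is a reduced expression for a shuffle $w$, then $\psi_{r_1}\cdots\psi_{r_l}m$ equals $m_w$ plus shorter terms. Otherwise it involves only shuffles of length less than $l$.
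* **(S2)** If $w$ has sequence $\mathbf d$, then $e(\bar{\mathbf d})m_w=m_w$, and $y_rm_w$ equals $c_{d_r}m_w$ plus shorter terms.

### 2.3. The Lucas sequence

Let $\nu_i$ be the number of $x\in\{1,\dots,e\}$ of residue $i$. Let $\omega=\prod t_{ij}^{\nu_i\nu_j}$, taken over unordered pairs of distinct non-adjacent residues. Define units $\rho,\rho'$ as follows.

* In type $A$ with $e\ge3$, let $\rho=(-1)^e\omega\prod_it_{i+1,i}$ and $\rho'=\omega\prod_it_{i,i+1}$.
* In type $A$ with $e=2$, let $\rho,\rho'$ be the roots of $u^2-\theta u+t_{01}t_{10}$.
* In type $C$, let $\rho=\rho'=(-1)^\ell\omega\prod_{i=0}^{\ell-1}(t_{i,i+1}t_{i+1,i})^{\nu_i\nu_{i+1}/2}$.

In the second case we may have to adjoin a root to $\mathcal O$. The extension is free with basis $1,\rho$, so equalities and membership of submodules can be tested there. We do this without comment.

Set $P=\rho+\rho'$ and $N=\rho\rho'$. These lie in $\mathcal O$, and in every case
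$$N=(-1)^e\prod_{1\le p,q\le e,\ p\ne q}t_{\bar p\bar q}.\tag{2.2}$$
Define $[0]=0$, $[1]=1$ and $[h+1]=P[h]-N[h-1]$, so that $[h]=\sum_{i=0}^{h-1}\rho^i\rho'^{\,h-1-i}$. Write $[h]!=[1]\cdots[h]$ and ${k\brack j}=[k]!/([j]!\,[k-j]!)$. This quotient and its multinomial analogues are homogenised Gaussian coefficients, symmetric in $\rho$ and $\rho'$. We regard them as polynomials in $\mathbb Z[P,N]$, to be evaluated in $\mathcal O$.

**Example.** In [KMR] and [F], $Q_{i,i+1}=u-u'$ for $e\ge3$, $Q_{01}=-(u-u')^2$ for $e=2$, and $\omega=1$. So $\rho=\rho'=1$ and $[h]=h$. In [APS], $t_{ij}=1$ for all $i\ne j$, so $\rho=\rho'=(-1)^\ell$.

## 3. Permutation modules for two-part compositions

In this section $\rho,\rho'$ may be any units, and $\xi=\rho/\rho'$.

### 3.1. The module $\mathscr M^{(f,g)}$

Let $k=f+g$, and let $\mathcal H$ be the Iwahori–Hecke algebra of $\mathfrak S_k$, with generators $H_r$ satisfying $(H_r-\xi)(H_r+1)=0$. Let $\mathscr M^{(f,g)}$ be the $\mathcal H$-module generated by $v$ subject to $H_rv=\xi v$ for $r\ne f$.

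By [Ma, Chapter 3], this module has a basis consisting of the words with $f$ letters $\mathtt x$ and $g$ letters $\mathtt z$, with $v=\mathtt x^f\mathtt z^g$. The generator $H_r$ acts on letters $r,r+1$ by
$$\mathtt{xz}\mapsto\mathtt{zx},\qquad\mathtt{zx}\mapsto\xi\,\mathtt{xz}+(\xi-1)\mathtt{zx},\qquad\mathtt{xx}\mapsto\xi\,\mathtt{xx},\qquad\mathtt{zz}\mapsto\xi\,\mathtt{zz}.\tag{3.1}$$
Put $\sigma_r=\rho'H_r-\rho$. By (3.1), the vectors killed by every $\sigma_r$ are the multiples of the sum $\Sigma(f,g)$ of all the words.

Let $\mathscr P_{f,g}$ be the set of partitions contained in $(f^g)$. The *word of* $\lambda\in\mathscr P_{f,g}$ is the one in which the $a$th $\mathtt z$ from the right is preceded by $\lambda_a$ letters $\mathtt x$. Define
$$\sigma_\lambda=(\sigma_{\lambda_1+g}\cdots\sigma_{f+g-1})(\sigma_{\lambda_2+g-1}\cdots\sigma_{f+g-2})\cdots(\sigma_{\lambda_g+1}\cdots\sigma_f).$$
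Then $\sigma_\lambda v$ is $\rho'^{\,fg-|\lambda|}$ times the word of $\lambda$, plus words of larger partitions. So these vectors form a basis.

**Lemma 3.1.** *Suppose operators $\sigma_1,\dots,\sigma_{k-1}$ on an $\mathcal O$-module $W$ satisfy*
$$\sigma_r^2=-P\sigma_r,\qquad\sigma_r\sigma_{r\pm1}\sigma_r=N\sigma_r,\qquad\sigma_r\sigma_s=\sigma_s\sigma_r\quad(|r-s|>1),\tag{3.2}$$
*and $v'\in W$ is killed by $\sigma_r$ for $r\ne f$. Then there is a linear map $\mathscr M^{(f,g)}\to W$ which commutes with the $\sigma_r$ and sends $v$ to $v'$.*

*Proof.* The operators $\tau_r=\sigma_r+\rho$ satisfy $(\tau_r-\rho)(\tau_r+\rho')=0$ and
$$\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1}=(N-P\rho+\rho^2)(\sigma_r-\sigma_{r+1})=0.$$
So $H_r\mapsto\tau_r/\rho'$ makes $W$ an $\mathcal H$-module, in which $v'$ satisfies the relations defining $v$. ∎

### 3.2. The sum of all words

Given $\lambda\in\mathscr P_{f,g}$, pad its word with $\mathtt z^f$ on the left and $\mathtt x^g$ on the right. Reading $\mathtt z$ as an opening parenthesis and $\mathtt x$ as a closing one gives a non-crossing matching with $k$ arcs. The *length* $l(A)$ of an arc $A$ is the number of arcs weakly inside it. Define
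$$F(\lambda)=\frac{[k]!}{\prod_A[l(A)]}.$$
This is a product of multinomial coefficients: one for the outermost arcs, and one for the arcs immediately inside each arc. So $F(\lambda)\in\mathbb Z[P,N]$. Increasing $f$ or $g$ only adds enclosing arcs, and does not change $F(\lambda)$. We have $F(\varnothing)=1$ and $F((f^g))={k\brack g}$.

When $\rho=\rho'=1$, this is the function in [F], and the next result is [F, Theorem 5.10], whose proof by a recurrence we adapt. The same $q$-analogue of the hook formula occurs in the enumeration of Dyck tilings [K, KMPW].

**Theorem 3.2.** $\displaystyle\sum_{\lambda\in\mathscr P_{f,g}}F(\lambda)\sigma_\lambda v=\rho'^{\,fg}\,\Sigma(f,g)$.

*Proof.* We may take $\rho,\rho'$ to be indeterminates. Suppose letters $r,r+1$ of the word of $\lambda$ are $\mathtt{zx}$. They form an arc $A$ of length $1$. Fewer than $f$ letters $\mathtt x$ precede $A$, so $A$ lies inside another arc. Call the smallest such arc its *parent*, and the other arcs immediately inside the parent its *siblings*. Let the siblings to the left and right have total lengths $a-1$ and $b-1$ respectively.

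Changing $\mathtt{zx}$ to $\mathtt{xz}$ adds a node to $\lambda$, and replaces arcs of lengths $1,a+b$ with arcs of lengths $a,b$. This multiplies $F$ by $[a+b]/([a][b])$. Hence $F(\lambda)$ is homogeneous of degree $|\lambda|$ in $\rho,\rho'$, and the coefficient of each word on either side of the theorem is homogeneous of degree $fg$. We may therefore assume $N=1$.

Take the usual Temperley–Lieb action on the span of all non-crossing matchings of the $2k$ points, indexing the operators by positions in the unpadded word. If $r,r+1$ are joined, $\sigma_r$ multiplies by $-P$. Otherwise it joins $r$ to $r+1$, and joins their former partners to each other. These operators satisfy (3.2).

The matchings having an arc within the left padding or within the right padding span a submodule. The quotient $W$ has as a basis the matchings of the partitions in $\mathscr P_{f,g}$. The matching $v'$ of $(f^g)$ is killed in $W$ by $\sigma_r$ for $r\ne f$, and $\sigma_\lambda v'$ is the matching of $\lambda$. So Lemma 3.1 identifies $W$ with $\mathscr M^{(f,g)}$.

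We claim that each $\sigma_r$ kills the left-hand side. Only matchings $\lambda$ with an arc $A$ at $r,r+1$ can occur in the image of $\sigma_r$. The other matchings sent to $\lambda$ arise by reconnecting $A$ with its parent or with a sibling, and none of them lies in the submodule we have factored out.

Consider a sibling of length $s$, separated from $A$ by siblings of total length $d-1$. Reconnecting replaces the lengths $1,s$ with $d,d+s$, and so multiplies $F$ by
$$\frac{[s]}{[d][d+s]}=\frac{[d+1]}{[d]}-\frac{[d+s+1]}{[d+s]}.$$
These terms telescope on each side of $A$. The coefficient of $\lambda$ is therefore $F(\lambda)$ times
$$-P+\frac{[a+b]}{[a][b]}+\Big(P-\frac{[a+1]}{[a]}\Big)+\Big(P-\frac{[b+1]}{[b]}\Big).$$
This vanishes, because $[a+b]=[a+1][b]+[a][b+1]-P[a][b]$.

So the left-hand side is a multiple of $\Sigma(f,g)$, and the coefficient of the word of $\varnothing$ gives the scalar. ∎

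### 3.3. Partial sums

**Proposition 3.3.** *Suppose $k\ge g\ge2$. For $1\le j\le g$ let*
$$G_j=\mathtt x^{j-1}\,\Sigma(k-j,j)\,\mathtt z^{g-j}\in\mathscr M^{(k-1,g)},$$
*and let $Y_j$ be the submodule generated by $G_1,\dots,G_j$. Then ${g\brack j}G_g\in Y_{g-1}$ for $0<j<g$.*

*Proof.* For $0\le i<j\le g$ put $G_{i,j}=\mathtt x^i\,\Sigma(k-1-i,j)\,\mathtt z^{g-j}$, so that $G_{j-1,j}=G_j$. If $i\le j-2$, separating the words according to letter $i+1$ gives
$$G_{i,j}=G_{i+1,j}+\mathtt x^i\,\mathtt z\,\Sigma(k-1-i,j-1)\,\mathtt z^{g-j}.$$
By (3.1), the generators $H_r$ move a $\mathtt z$ to the left at the cost of a factor $\xi$ for each $\mathtt z$ it passes. So the last term lies in the submodule generated by $G_{i,j-1}$. By induction on $j$ we obtain $G_{i,j}-G_j\in Y_{j-1}$, where $Y_0=0$.

Now take $0<j<g$. Apply to $G_{0,j}$ the sum of the elements $H_w$, over the shuffles $w$ of the last $g-j$ positions with the others. Each word arises once for every choice of $g-j$ of its letters $\mathtt z$ as the moved ones. The coefficient of that contribution is $\xi^l$, where $l$ counts the pairs in which a moved $\mathtt z$ precedes an unmoved $\mathtt z$. The result is therefore $G_{0,g}$ times a Gaussian coefficient, which is a unit multiple of ${g\brack j}$. Since $G_{0,j}$ and $G_{0,g}-G_g$ lie in $Y_{g-1}$, the proposition follows. ∎

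## 4. Brick permutation spaces

### 4.1. Generic contents

**Lemma 4.1.** *For each type and each $e$ there is a triple $(\mathcal U,Q,c)$, with $\mathcal U$ an integral domain, from which every triple $(\mathcal O,Q,c)$ is obtained by a ring homomorphism. In $\mathcal U$ we have $[h]\ne0$ for $h\ge1$, and $c_x\ne c_z$ whenever $x\ne z$ and $\bar x=\bar z$.*

*Proof.* In each case $\mathcal U$ is a polynomial ring over $\mathbb Z$ with the $t_{ij}$ inverted.

In type $A$ with $e\ge3$, the indeterminates are $c_0$ and the coefficients of the $Q_{ij}$. Condition (2.1) amounts to the linear equations $Q_{\bar x,\overline{x+1}}(c_x,c_{x+1})=0$, which determine $c$.

For $e=2$, the indeterminates are $c_0$, $c_1$ and the non-constant coefficients of $Q_{01}$. The equation $Q_{01}(c_0,c_1)=0$ determines the constant term, and (2.1) then defines each further content as the second root of a quadratic.

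These two triples specialise to $c_x=x$ over $\mathbb Z$, with $Q_{i,i+1}=u-u'+1$ or $Q_{01}=1-(u-u')^2$, and $[h]=h$. This proves the lemma in type $A$.

In type $C$, the indeterminates are $c_1$ and the coefficients of the $Q_{ij}$. By (2.1) a content function is determined by $c_1$, so it suffices to construct one. Define polynomials $L_i(u)$ by $L_1=u$ and $Q_{i,i+1}(L_i,L_{i+1})=0$ for $0\le i<\ell$. Then $L_i$ has degree $1$ for $0<i<\ell$ and degree $2$ for $i=0,\ell$, and its leading coefficient $\beta_i$ is a unit.

For $i=0,\ell$, let $\zeta_i$ be the sum of the roots of $L_i$. Define $u_r$ for $r\in\mathbb Z$ by $u_0=c_1$ and $u_{r-1}+u_r=\zeta_{\overline{r\ell}}$, and set
$$c_x=L_{\bar x}(u_r)\qquad\text{for }r\ell\le x\le(r+1)\ell.\tag{4.1}$$
The two definitions of $c_{r\ell}$ agree, and for $i=\overline{r\ell}$ we have
$$L_i(u)-c_{r\ell}=\beta_i(u-u_{r-1})(u-u_r).\tag{4.2}$$
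If $\ell\nmid x$, then (2.1) follows directly from the definition of the $L_i$. If $x=r\ell$ and $j$ is adjacent to $i=\bar x$, then $Q_{ji}(L_j(u),c_x)=t_{ij}(c_x-L_i(u))$, and (2.1) follows from (4.2).

We also have
$$u_{r+2h}-u_r=(-1)^rh(\zeta_0-\zeta_\ell).\tag{4.3}$$
Here $\zeta_0\ne\zeta_\ell$, since only $\zeta_0$ involves the coefficients of $Q_{01}$. Moreover $c_1$ has coefficient $(-1)^r$ in $u_r$. So the $u_r$ are distinct, and (4.1) and (4.2) show that distinct integers of the same residue have distinct contents. Finally $[h]=h\rho^{h-1}\ne0$. ∎

Let $K$ be an algebraic closure of the fraction field of $\mathcal U$. The modules $M(X_1,\dots,X_s)$ are free and commute with base change. So an identity in them which is defined over $\mathcal U$ and true over $K$ is true over every $\mathcal O$.

Write $\{x,z\}=c_x-c_z$ if $\bar x=\bar z$, and $\{x,z\}=1$ otherwise.

**Lemma 4.2.** *Work over $K$, and take $z\in\mathbb Z$ and $h\ge1$. Put $x_p=z+he+p$ for $1\le p\le e$, and define*
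$$E(z')=\prod_{p=1}^e\{x_p,z'\},\qquad\Theta^+=\prod_{p>q}t_{\bar x_p\bar x_q}.$$
*Then $(-1)^e\,\Theta^+E(z)/E(z+1)=-[h+1]/[h]$.*

*Proof.* Let $i=\overline{z+1}=\bar x_1$ and $j=\bar z=\bar x_e$.

*Type $A$, $e\ge3$.* Put $\partial_x=c_{x+e}-c_x$. Then $t_{\bar x,\overline{x+1}}\partial_x+t_{\overline{x+1},\bar x}\partial_{x+1}=0$, so $\partial_{x+e}=(\rho'/\rho)\partial_x$. Hence
$$E(z)=c_{z+(h+1)e}-c_z=\rho^{-h}[h+1]\partial_z,\qquad E(z+1)=\rho^{1-h}[h]\partial_{z+1}.$$
The result follows, since $\partial_z/\partial_{z+1}=-t_{ij}/t_{ji}$ and $(-1)^e\Theta^+t_{ij}/t_{ji}=\rho$.

*Type $A$, $e=2$.* Put $b=z+h+1$, $\partial_r=c_{b+r}-c_{b-r}$ and $t_r=t_{\overline{b+r+1},\overline{b+r}}$. The quantity required is $A_h$, where $A_r=t_r\partial_{r+1}/\partial_r$. Comparing coefficients of $u$ in (2.1) at $x=b\pm r$ gives $t_r(\partial_{r+1}+\partial_{r-1})=-P\partial_r$. So $A_1=-P$ and $A_r=-P-N/A_{r-1}$, and the result follows by induction.

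*Type $C$.* Choose $r$ with $r\ell\le z<(r+1)\ell$. Put $\eta_s=\beta_s^2$ for $0<s<\ell$, and $\eta_s=-\beta_s$ for $s=0,\ell$. By (4.1) and (4.2),
$$\begin{aligned}E(z)&=\eta_j(u_{r+2h+1}-u_r)(u_{r+2h+2}-u_r),\\E(z+1)&=\eta_i(u_{r+2h}-u_r)(u_{r+2h+1}-u_r).\end{aligned}$$
By (4.3) the ratio of these is $(\eta_j/\eta_i)(h+1)/h$. The leading term of $Q_{ij}(L_i,L_j)=0$ gives $\eta_j/\eta_i=(t_{ij}/t_{ji})^{\nu_i\nu_j/2}$.

To compute $\Theta^+$, consider the word $\bar x_1\cdots\bar x_e$. Pairs of equal letters contribute $(-1)^{\ell-1}$, and pairs of non-adjacent residues contribute $\omega$. Every $i$ precedes every $j$, so these two residues contribute $t_{ji}^{\nu_i\nu_j}$. Any other adjacent residues $s,s'$ form a palindromic subword, and contribute $(t_{ss'}t_{s's})^{\nu_s\nu_{s'}/2}$. Thus $\Theta^+\eta_j/\eta_i=-\rho$. Since $[h]=h\rho^{h-1}$, we are done. ∎

### 4.2. Seminormal bases

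In this subsection we work over $K$. By Lemma 4.1, distinct sequences in $\mathbb Z^n$ define distinct characters of the algebra generated by the $y_r$ and the idempotents. So (S2) implies the following.

* **(S3)** In a non-zero vector of weight $\mathbf d$, every shuffle of greatest length which occurs has sequence $\mathbf d$.

For distinct integers $x,z$ with $\bar x=\bar z$, put $D(x,z)=(c_z-c_x)^{-1}$ and $\Gamma(x,z)=-(c_x-c_z)^{-2}$. If $\bar x\ne\bar z$, put $D(x,z)=0$ and $\Gamma(x,z)=Q_{\bar x\bar z}(c_x,c_z)$. Then $\Gamma$ is symmetric, and (2.1) gives
$$\Gamma(x,z)=t_{\bar x\bar z}\frac{\{x,z-1\}\{x,z+1\}}{\{x,z\}^2}.\tag{4.4}$$
Both $D$ and $\Gamma$ vanish when $|x-z|=1$. The next lemma is a version of the seminormal form in [EM].

**Lemma 4.3.** *Suppose $X_1,\dots,X_s$ are disjoint and listed in decreasing order, and identify shuffles with their sequences. Then $M(X_1,\dots,X_s)$ has a basis of vectors $\phi_{\mathbf d}$ of weight $\mathbf d$, each equal to $m_{\mathbf d}$ plus shorter terms, and*
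$$\psi_r\phi_{\mathbf d}=D(d_r,d_{r+1})\phi_{\mathbf d}+\begin{cases}\phi_{s_r\mathbf d}&\text{if }d_r>d_{r+1},\\ \Gamma(d_r,d_{r+1})\phi_{s_r\mathbf d}&\text{if }d_r<d_{r+1}.\end{cases}\tag{4.5}$$
*The right-hand side is read as zero if $d_{r+1}=d_r+1$.*

*Proof.* The basis exists by (S2), since the characters are distinct. The defining relations show that $\phi'=(\psi_r-D(d_r,d_{r+1}))\phi_{\mathbf d}$ has weight $s_r\mathbf d$, and that
$$(\psi_r-D(d_{r+1},d_r))\phi'=\Gamma(d_r,d_{r+1})\phi_{\mathbf d}.$$
If $d_r>d_{r+1}$, then $s_r\mathbf d$ is a longer shuffle, and (S1) gives $\phi'=\phi_{s_r\mathbf d}$. This proves (4.5) for both $\mathbf d$ and $s_r\mathbf d$. The remaining case is that $d_r,d_{r+1}$ are consecutive elements of one interval. Then $s_r\mathbf d$ is not a shuffle, so $\phi'=0$. ∎

### 4.3. Bricks

> **Notation for the rest of Section 4.** $X$ and $Z$ are non-empty intervals with $\min X=o$ and $\max Z=o-1$. We put $f=\lfloor|X|/e\rfloor$, $g=\lfloor|Z|/e\rfloor$ and $k=f+g$. The sequence $\mathbf b$ lists $Z\cup X$ in increasing order, and $B=e(\bar{\mathbf b})M(X,Z)$.

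A *brick* is an interval of size $e$ in $X$ or $Z$ whose least element is congruent to $o$. For $\lambda\in\mathscr P_{f,g}$ we define a shuffle $\mathbf d(\lambda)$. It begins with the elements of $Z$ lying in no brick. It continues with whole bricks, taken from $X$ or $Z$ according to the word of $\lambda$. It ends with the elements of $X$ lying in no brick, which we call the *tail*. In particular $\mathbf d(\varnothing)=\mathbf b$.

**Lemma 4.4.** *The shuffles with residue sequence $\bar{\mathbf b}$ are precisely the $\mathbf d(\lambda)$.*

*Proof.* Each $\mathbf d(\lambda)$ has this residue sequence. Conversely, build such a shuffle from left to right. At each stage let $x$ and $z$ be the least unused elements of $X$ and $Z$, taking one more than the maximum for an exhausted interval. The next entry of $\mathbf b$ is then $x+z-o$. It suffices to show that we can take $x$ only when $z\equiv o$, and $z$ only when $x\equiv o$.

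Until this rule is broken, at least one of $x,z$ is congruent to $o$. Suppose it is first broken by taking $x\equiv o$ when $z\not\equiv o$. Then $\bar x=\bar z$, so we are in type $C$ and $x+z\equiv0$. As $Z$ is not exhausted there is a further step, at which $z$ or $x+1$ must have residue $\overline{z+1}$. The first is impossible. The second requires $x+z+2\equiv0$, which is impossible because $e\ge4$.

If instead we take $z\equiv o$ when $x\not\equiv o$, then $z+1\in Z$, so again there is a further step. The same argument applies with $x$ and $z$ exchanged. ∎

Let $\psi^0=\psi_w$ for the shuffle $w$ with sequence $\mathbf d((f^g))$, and put $v=\psi^0m$. For $1\le r<k$ let $\sigma_r=\psi_{w_r}$, where $w_r$ exchanges the positions of the $r$th and $(r+1)$th bricks. Shuffles of two intervals are fully commutative, so these elements do not depend on reduced expressions, and $m_{\mathbf d(\lambda)}=\sigma_\lambda v$. By Lemma 4.4 these vectors form a basis of $B$. The $\sigma_r$ preserve $B$, because $\bar{\mathbf b}$ has period $e$.

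**Theorem 4.5.** *The following hold for every $(\mathcal O,Q,c)$.*

1. *The $\sigma_r$ satisfy (3.2) on $B$, and $\sigma_rv=0$ for $r\ne f$. Hence $B\cong\mathscr M^{(f,g)}$, compatibly with $v$ and the $\sigma_r$.*
2. *The vector $\Omega=\sum_{\lambda\in\mathscr P_{f,g}}F(\lambda)\sigma_\lambda v$ has weight $\mathbf b$ and is killed by every $\psi_r$. Any vector in $B$ killed by every $\psi_r$ is a multiple of $\Omega$.*

*Proof.* We first work over $K$, and label the vectors $\phi_{\mathbf d(\lambda)}$ by words, displaying only the relevant letters. Since $v$ is the shortest basis vector of $B$, it equals $\phi_{\mathbf d((f^g))}$.

Number the $2e$ positions moved by $\sigma_r$ as $1,\dots,2e$. Then
$$\sigma_r=\Lambda_1\cdots\Lambda_{e-1}\Lambda_e\Lambda_{e-1}\cdots\Lambda_1,\qquad\text{where }\Lambda_s=\psi_{e-s+1}\psi_{e-s+3}\cdots\psi_{e+s-1}.$$
If the two bricks come from the same interval, $\Lambda_1$ acts as zero. So $\sigma_r\phi_{\mathtt{xx}}=\sigma_r\phi_{\mathtt{zz}}=0$, and in particular $\sigma_rv=0$ for $r\ne f$. Otherwise the bricks are $z_1,\dots,z_e$ and $x_1,\dots,x_e$, where $z_q=z+q$ and $x_p=z_p+he$ for some $h\ge1$.

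**Claim.** *With $\alpha_h=-[h+1]/[h]$ and $\gamma_h=-N[h-1]/[h]$, we have*
$$\sigma_r\phi_{\mathtt{xz}}=\phi_{\mathtt{zx}}+\alpha_h\phi_{\mathtt{xz}},\qquad\sigma_r\phi_{\mathtt{zx}}=\gamma_h(\phi_{\mathtt{zx}}+\alpha_h\phi_{\mathtt{xz}}).$$

*Proof of the claim.* As $\sigma_r$ preserves $B$, only these two basis vectors can occur. Expand the product using (4.5), recording after each $\Lambda_s$ whether each position holds an element of $X$ or of $Z$. In a non-zero term, each factor $\psi_p$ meets one element from each interval, and either exchanges them or leaves them in place.

Between the applications of $\Lambda_s$ and $\Lambda_{s+1}$ in the first half of the product, positions $e-s,\dots,e+s+1$ must therefore alternate between the intervals. Position $e-s$ has not yet been touched, so every factor of $\Lambda_s$ must make an exchange. Thus the first $e-1$ layers take the pattern $X^eZ^e$ to $(XZ)^e$, and $Z^eX^e$ to $(ZX)^e$. Arguing backwards from the final pattern, the last $e-1$ layers must reverse one of these two processes. So each matrix entry has only one contributing term.

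Put
$$\Gamma^+=\prod_{p>q}\Gamma(x_p,z_q),\qquad\Gamma^-=\prod_{p<q}\Gamma(x_p,z_q),\qquad\Delta=\prod_p(c_{x_p}-c_{z_p}).$$
By (4.5), the contributions are as follows.

| from | to | first $e-1$ layers | $\Lambda_e$ | last $e-1$ layers |
|---|---|---|---|---|
| $\mathtt{xz}$ | $\mathtt{zx}$ | $1$ | $1$ | $1$ |
| $\mathtt{xz}$ | $\mathtt{xz}$ | $1$ | $(-1)^e\Delta^{-1}$ | $\Gamma^+$ |
| $\mathtt{zx}$ | $\mathtt{zx}$ | $\Gamma^-$ | $\Delta^{-1}$ | $1$ |
| $\mathtt{zx}$ | $\mathtt{xz}$ | $\Gamma^-$ | $(-1)^e\Delta^{-2}$ | $\Gamma^+$ |

It remains to show that $(-1)^e\Gamma^+/\Delta=\alpha_h$ and $\Gamma^-/\Delta=\gamma_h$. By (4.4) the products over $q$ telescope, and $\{x_p,z_{p\pm1}\}=1$. In the notation of Lemma 4.2, with $\Theta^-=\prod_{p<q}t_{\bar x_p\bar x_q}$, we obtain
$$\frac{\Gamma^+}{\Delta}=\Theta^+\frac{E(z)}{E(z+1)},\qquad\frac{\Gamma^-}{\Delta}=\Theta^-\frac{E(z+e+1)}{E(z+e)}.$$
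Lemma 4.2 gives the first assertion. If $h=1$, then $z+e+1=x_1$, so the second expression is $0=\gamma_1$. If $h>1$, apply Lemma 4.2 with $z+e$ and $h-1$ in place of $z$ and $h$, and use $(-1)^e\Theta^+\Theta^-=N$ from (2.2). This proves the claim.

We have $\alpha_h+\gamma_h=-P$ and $\alpha_h\gamma_{h+1}=N$. The first identity gives $\sigma_r^2=-P\sigma_r$.

The image of $\sigma_r$ is spanned by vectors $\phi=\phi_{\mathtt{zx}}+\alpha_h\phi_{\mathtt{xz}}$. According as letter $r+2$ is $\mathtt x$ or $\mathtt z$, the vector $\sigma_{r+1}\phi$ equals
$$\alpha_h\gamma_{h+1}(\phi_{\mathtt{xzx}}+\alpha_{h+1}\phi_{\mathtt{xxz}})\qquad\text{or}\qquad\phi_{\mathtt{zzx}}+\alpha_{h-1}\phi_{\mathtt{zxz}}.$$
Applying $\sigma_r$ gives $\alpha_h\gamma_{h+1}\phi$ or $\alpha_{h-1}\gamma_h\phi$, and both equal $N\phi$. In the same way, $\sigma_r\sigma_{r-1}\phi$ is $\alpha_h\gamma_{h+1}\phi$ or $\alpha_{h-1}\gamma_h\phi$ according as letter $r-1$ is $\mathtt z$ or $\mathtt x$. Distant $\sigma_r$ commute, so (3.2) holds.

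These identities specialise to every $\mathcal O$. The map in Lemma 3.1 takes a basis to a basis, so (1) is proved.

A vector in $B$ killed by every $\psi_r$ is killed by every $\sigma_r$, and so is a multiple of $\Omega$ by (1) and Theorem 3.2. Over $K$, the vector $\phi_{\mathbf b}$ is killed by every $\psi_r$, by (4.5). Comparing longest terms gives $\phi_{\mathbf b}=\Omega$, and specialising completes the proof of (2). ∎

## 5. The homogeneous Garnir relations

### 5.1. Row permutation modules and Specht modules

Fix a *charge* $\kappa\in\mathbb Z$ and a partition $\pi$ of $n$, drawn in the English convention. The node $(a,b)$ lies in row $a$, column $b$ and *diagonal* $\kappa+b-a$. Its residue is the residue of its diagonal. The *row permutation module* is $M^\pi=M(X_1,X_2,\dots)$, where $X_a$ is the interval of diagonals in row $a$.

Shuffles correspond to row-strict $\pi$-tableaux $\mathtt T$, and we write $m^{\mathtt T}$ for the basis vectors. The identity corresponds to the tableau $\mathtt T^\pi$ filled in order along successive rows. The sequence of $\mathtt T$ lists the diagonals containing $1,\dots,n$.

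A node $\mathfrak n=(a,b)$ is a *Garnir node* if $(a+1,b)\in\pi$. Its *belt* consists of the nodes $(a,b')$ with $b'\ge b$ and $(a+1,b')$ with $b'\le b$. The diagonals in these two parts form intervals $X$ and $Z$ as in §4.3, and the belt occupies consecutive positions in $\mathtt T^\pi$. Using those positions, define
$$\hat g^{\mathfrak n}=\sum_{\lambda\in\mathscr P_{f,g}}F(\lambda)\,\sigma_\lambda\psi^0\in R_n.$$
The *Garnir tableau* $\mathtt G^{\mathfrak n}$ is obtained from $\mathtt T^\pi$ by refilling the belt with its lower row first. By Theorem 4.5, $\hat g^{\mathfrak n}m$ has as its weight the sequence of $\mathtt G^{\mathfrak n}$, and is killed by each $\psi_r$ acting within the belt. It equals $m^{\mathtt G^{\mathfrak n}}$ plus shorter terms.

The *Specht module* $S^\pi$ is the quotient of $M^\pi$ by the relations $\hat g^{\mathfrak n}m=0$ for all Garnir nodes $\mathfrak n$.

**Theorem 5.1.** *For every $(\mathcal O,Q,c)$, the images of the $m^{\mathtt T}$ with $\mathtt T$ standard form an $\mathcal O$-basis of $S^\pi$.*

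*Proof.* Spanning is the usual straightening argument. Suppose $\mathtt T$ is row-strict and $\mathtt T(a,b)>\mathtt T(a+1,b)$, and let $\mathfrak n=(a,b)$. Every entry in the upper row of the belt exceeds every entry in its lower row. So each inversion of $\mathtt G^{\mathfrak n}$ is an inversion of $\mathtt T$, and $\mathtt T=w\mathtt G^{\mathfrak n}$ with lengths adding. By (S1), $\psi_w\hat g^{\mathfrak n}m$ equals $m^{\mathtt T}$ plus shorter terms. By induction on length, the standard tableaux span.

The presentation commutes with base change, so it suffices to prove independence over $\mathcal U$, and hence over $K$. Let $V$ have a basis $\phi_{\mathtt T}$ indexed by standard tableaux. Give $\phi_{\mathtt T}$ the sequence of $\mathtt T$ as its weight, and define $\psi_r$ by (4.5), omitting the second term if $s_r\mathtt T$ is not standard. This happens exactly when $|d_r-d_{r+1}|=1$.

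We check that $V$ is an $R_n$-module. Generators acting on disjoint positions commute. Each other relation involves at most three consecutive positions, and in a standard tableau $\mathtt T$ these lie on distinct diagonals. The standard tableaux obtained by permuting these entries correspond to the orderings of the diagonals in which each pair $x,x+1$ appears in the same order as in $\mathtt T$.

Apply Lemma 4.3 with these diagonals as singleton intervals. The orderings in which $x$ precedes $x+1$ span a submodule, because $\Gamma(x,x+1)=0$. So the orderings just described span a subquotient, on which the generators act exactly as in $V$. Hence the relations hold.

There is a homomorphism $M^\pi\to V$ sending $m$ to $\phi_{\mathtt T^\pi}$. If $\mathtt T\ne\mathtt T^\pi$ is standard, then some $r+1$ lies in a higher row than $r$. The tableau $s_r\mathtt T$ is standard and shorter, and (4.5) gives $\phi_{\mathtt T}\in R_n\phi_{s_r\mathtt T}$. So the homomorphism is surjective.

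Let $\mathfrak n$ be a Garnir node on diagonal $o$. The nodes on diagonals $o-1$ and $o$ form a chain in the product order. So the subsequence of terms $o-1$ and $o$ is the same for all standard tableaux. Passing from $\mathtt T^\pi$ to $\mathtt G^{\mathfrak n}$ exchanges one $o$ with one $o-1$, and so changes this subsequence. Hence $V$ has no non-zero vector of the same weight as $\hat g^{\mathfrak n}m$. Thus $V$ is a quotient of $S^\pi$, and independence follows. ∎

### 5.2. Results of Ariki, Park, Speyer, Mathas and Murata

For the polynomials of [KMR], Theorem 4.5(1) is [KMR, Theorem 5.11], and $\hat g^{\mathfrak n}$ is the modified Garnir element of [F, Theorem 6.2].

The idea of obtaining a Garnir element from a rank one submodule of $M(X,Z)$ comes from [APS], and Theorem 4.5(2) identifies that submodule. For their polynomials, Theorem 3.2 shows that $\hat g^{\mathfrak n}m$ is, up to sign, the type $A$ Garnir sum formed with the operators $1+(-1)^\ell\sigma_r$. So this case of Theorem 5.1 gives the relations and basis predicted in [APS, Conjecture 5.3]. In view of the work of Mathas announced in [FH], which we have not seen, we claim no priority for that case.

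Murata [Mu] develops a quantum version of imaginary Schur–Weyl duality for quiver Hecke algebras with a parameter. This is the closest work we know to the Hecke algebra action in Theorem 4.5(1).

The reductions below have analogues for classical Specht modules. The use of binomial coefficients in Proposition 3.3 and of a one-dimensional test module in Theorem 5.5 follows James [J, §§17, 24]. For presentations with fewer classical relations in characteristic zero, see [FHW, MMS]. We have not found a corresponding result for the homogeneous relations. In type $C$ there is no Brundan–Kleshchev isomorphism through which to transport one.

### 5.3. Removing Garnir relations

We begin with an identity linking the relations at neighbouring Garnir nodes $\mathfrak n'=(a,b-1)$ and $\mathfrak n=(a,b)$. Let $x$ be the diagonal of $\mathfrak n'$. Let row $a+1$ begin on diagonal $z$, and row $a$ end on diagonal $x'$, so that $x=z+b-1$. Number the positions in the union of the two belts as $1,\dots,n'$.

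**Lemma 5.2.** $\psi_{b-1}\cdots\psi_2\psi_1\,\hat g^{\mathfrak n}m=\psi_{b+1}\psi_{b+2}\cdots\psi_{n'-1}\,\hat g^{\mathfrak n'}m$.

*Proof.* It suffices to prove this over $K$ in $M(\{x,\dots,x'\},\{z,\dots,x\})$. There $\hat g^{\mathfrak n}m$ has weight $(x,z,\dots,x')$, and $\hat g^{\mathfrak n'}m$ has weight $(z,\dots,x',x)$.

In its first $b$ positions, $\hat g^{\mathfrak n}m$ satisfies the relations defining the generator of $M(\{x\},\{z,\dots,x-1\})$. For that module $f=0$, so $\Omega=\psi_{b-1}\cdots\psi_1m$. By Theorem 4.5(2), the left-hand side of the lemma has weight
$$\mathbf d=(z,\dots,x-1,x,x,x+1,\dots,x').$$
The same argument with $M(\{x+1,\dots,x'\},\{x\})$, for which $g=0$, shows that the right-hand side has weight $\mathbf d$.

Exactly two shuffles have sequence $\mathbf d$. In the shorter, the $x$ from the upper row comes first. By (S1), both sides equal the basis vector of this shuffle plus shorter terms. Their difference is zero by (S3). ∎

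> **For the rest of the paper we are in the graded case.**

**Proposition 5.3.** *Suppose $\mathfrak n=(a,b)$ is a Garnir node with $b\ge2$ and $e\nmid b$. If the type is $C$ and $b=2$, suppose also that the residue of $(a+1,1)$ is neither $0$ nor $\ell$. Then $\hat g^{\mathfrak n}m\in R_n\,\hat g^{(a,b-1)}m$.*

*Proof.* Keep the notation above, and work in $M^\pi/R_n\hat g^{\mathfrak n'}m$. Put $i=\bar x$ and $v_j=\psi_j\cdots\psi_1\hat g^{\mathfrak n}m$. Lemma 5.2 gives $v_{b-1}=0$, and we want $v_0=0$. So we assume $v_j=0$ for some $1\le j<b$, and prove $v_{j-1}=0$.

Let $q=z+j-1$. In positions $j,j+1,j+2$ the vector $v_{j-1}$ has residues $i,\bar q,\overline{q+1}$. It is killed by $y_{j+1}$, $y_{j+2}$ and $\psi_{j+1}$, since these kill $v_0$ and commute with $\psi_1,\dots,\psi_{j-1}$. By assumption it is also killed by $\psi_j$.

If $\bar q=i$, then $v_{j-1}=(\psi_jy_{j+1}-y_j\psi_j)v_{j-1}=0$.

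Suppose $\bar q\ne i$. Let $\epsilon=1$ if $\overline{q-1}=i$, and $\epsilon=0$ otherwise. If $\overline{q+1}\ne i$, then $n_{i\bar q}=\epsilon$, and we apply the relation for $\psi_j^2$. If $\overline{q+1}=i$, then $n_{i\bar q}=\epsilon+1$, and we apply the braid relation for $\psi_j,\psi_{j+1}$. In either case
$$t_{i\bar q}\,y_j^\epsilon v_{j-1}=0.$$
So we may assume $\epsilon=1$.

If $j\ge2$, then positions $j-1$ and $j$ both have residue $i$. Hence $\psi_{j-1}v_{j-1}=\psi_{j-1}^2v_{j-2}=0$, and
$$v_{j-1}=(\psi_{j-1}y_j-y_{j-1}\psi_{j-1})v_{j-1}=0.$$

Finally suppose $j=1$, so that $\overline{z-1}=\bar x$. Since $x-(z-1)=b\not\equiv0$, we are in type $C$ and $x\equiv1-z$. Then $2x\equiv b\not\equiv0$, so $i\notin\{0,\ell\}$. If $b=2$, then $x=z+1$ and $2z\equiv0$, which we have excluded.

So $b\ge3$, and the node $(a,b-2)$ occupies position $0$ in our numbering. The generator $\psi_0$ kills $m$ and commutes with $\hat g^{\mathfrak n}$, so it kills $v_0$. The residues of $v_0$ in positions $0,1,2$ are $\bar z,i,\bar z$, because $x-1\equiv-z$. Since $i\notin\{0,\ell\}$ we have $n_{\bar zi}=1$. The braid relation now gives
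$$t_{\bar zi}v_0=(\psi_1\psi_0\psi_1-\psi_0\psi_1\psi_0)v_0=0.\qquad∎$$

**Proposition 5.4.** *Suppose $(a,ge)$ is a Garnir node and $0<j<g$. Then*
$${g\brack j}\,\hat g^{(a,ge)}m\in\sum_{i=1}^{g-1}R_n\,\hat g^{(a,ie)}m.$$

*Proof.* Let $k=\lfloor(\pi_a+1)/e\rfloor$, so that $k\ge g$. For $1\le i\le g$, the belt of $(a,ie)$ has $k-i$ bricks and a tail in its upper row, while its lower row consists of exactly $i$ bricks. The tail is the same for every $i$.

The union of these belts has diagonals $\{z+e,\dots,x'\}$ and $\{z,\dots,z+ge-1\}$, with $z,x'$ as before. It suffices to work in the module defined by these two intervals. As $c=0$, translating the first interval by $(g-1)e$ does not change this module, and after the translation §4.3 applies. So the module contains a brick permutation space $B\cong\mathscr M^{(k-1,g)}$. Its generator $v$ is obtained from $m$ by moving all $g$ lower bricks past the tail.

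In $\hat g^{(a,ie)}$, the factor $\psi^0$ moves the first $i$ lower bricks past the tail, and the brick transpositions are the operators $\sigma_i,\dots,\sigma_{i+k-2}$ of $B$. Let $\chi_i$ be the product of generators $\psi_r$ which then moves the other $g-i$ lower bricks past the tail. It acts on positions to the right of those used by these transpositions, so it commutes with them. Also $\chi_i\psi^0m=v$. Theorem 3.2 therefore gives
$$\chi_i\,\hat g^{(a,ie)}m=\rho'^{\,i(k-i)}\,\mathtt x^{i-1}\,\Sigma(k-i,i)\,\mathtt z^{g-i}=\rho'^{\,i(k-i)}G_i.$$
We have $\chi_g=1$, and the Hecke algebra acts on $B$ through elements of $R_n$. So the result follows from Proposition 3.3. ∎

Call a positive integer $g$ *essential* if the elements ${g\brack j}$ for $0<j<g$ generate a proper ideal of $\mathcal O$. In particular $1$ is essential. Define
$$\mathcal C=\begin{cases}\{1\}\cup\{ge:g\text{ essential}\}&\text{in type }A,\\ \{1,2\}\cup\{ge:g\text{ essential}\}&\text{in type }C.\end{cases}$$
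We can now state our main result.

**Theorem 5.5.** *Consider the graded quiver Hecke algebras of affine type $A$ or $C$, with any parameters, over a non-zero commutative ring $\mathcal O$. For a set $J$ of positive integers, the following are equivalent.*

1. *For every partition $\pi$ and every charge, $S^\pi$ is the quotient of $M^\pi$ by the relations*
$$\sum_{\lambda\in\mathscr P_{f,g}}F(\lambda)\,\sigma_\lambda\psi^0m=0$$
*for just those Garnir nodes $(a,b)$ with $b\in J$.*
2. *$J\supseteq\mathcal C$.*

*In type $C$, the relation at $(a,2)$ can also be omitted unless $(a+1,1)$ has residue $0$ or $\ell$.*

*Proof.* By Propositions 5.3 and 5.4, each relation in a column outside $\mathcal C$ follows from relations to its left in the same row. So does each relation which the last sentence allows us to omit. Induction on the column proves that (2) implies (1), and proves the last sentence.

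For the converse, we find for each $b\in\mathcal C$ a two-row partition whose relation in column $b$ does not follow from all its other Garnir relations. For $b=1$, take $\pi=(1,1)$.

For $b=2$ in type $C$, take $\pi=(2,2)$ and $\kappa=1$. The two Garnir vectors are $v_1=\psi_1\psi_2m$ and $v_2=\psi_3\psi_2m$, with residue sequences $(0,1,2,1)$ and $(1,0,1,2)$. Since $\psi_1$, $\psi_2$ and the $y_r$ kill $v_1$, the module $R_4v_1$ is spanned by
$$v_1,\qquad\psi_3v_1,\qquad\psi_2\psi_3v_1,\qquad\psi_1\psi_2\psi_3v_1.$$
The first three have first residue $0$. The last equals
$$\psi_1\psi_2\psi_1v_2=\psi_2\psi_1\psi_2v_2-t_{10}(y_1+y_3)v_2=0.$$
As $v_2$ is non-zero and has first residue $1$, it does not lie in $R_4v_1$.

Now let $b=ge$ with $g$ essential. Redundancy of a relation is preserved by base change. So we may assume that $\mathcal O$ is a field in which ${g\brack j}=0$ for $0<j<g$.

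**Claim.** *For some $k\in\{2g,3g\}$ we have ${k\brack g}\ne0$ and ${k\brack j}=0$ for $0<j<g$.*

*Proof of the claim.* If $g=1$, this holds because $[2]=P$ and $[3]=P^2-N$ are not both zero. If $g>1$, then $[g]=0$, so $\xi=\rho/\rho'$ satisfies $\xi^g=1$. By the Gaussian binomial theorem, the coefficient of $u^j$ in $\prod_{i=0}^{k-1}(1+\xi^iu)$ is a unit multiple of ${k\brack j}$. For $k=g$ the product is therefore $1+\varepsilon u^g$ with $\varepsilon\ne0$, and for $k=sg$ it is $(1+\varepsilon u^g)^s$. Choosing $s\in\{2,3\}$ non-zero in $\mathcal O$ proves the claim.

Take $\pi=(ke-1,ge)$. Modulo $e$, the diagonals of the second row continue those of the first. So $M^\pi$ maps onto a one-dimensional module $M(X)$, on which every $\psi_r$ acts as zero.

If $e\nmid b'$, then the factor $\psi^0$ in $\hat g^{(1,b')}$ is a non-empty product, so $\hat g^{(1,b')}m$ maps to zero. For $b'=je$ we have $\psi^0=1$, and $\hat g^{(1,je)}$ acts on $M(X)$ as the scalar $F(((k-j)^j))={k\brack j}$. By the claim, every Garnir vector maps to zero except the one in column $ge$. That relation therefore does not follow from the others. ∎

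**Remarks.**

1. Suppose $\rho=\rho'$, as is the case in [F] and always in type $C$. Then ${g\brack j}$ is a unit multiple of $\binom gj$. The essential integers are $1,p,p^2,\dots$ over a field of characteristic $p>0$, only $1$ over a field of characteristic zero, and $1$ and the prime powers over $\mathbb Z$.

2. For general parameters over a field, let $e'$ be the least positive integer with $[e']=0$. If there is none, only $1$ is essential. Otherwise an essential $g>1$ is a multiple of $e'$, and for such multiples the Gaussian product above equals $(1-(-u)^{e'})^{g/e'}$. So the essential integers are $1,e',e'p,e'p^2,\dots$ in characteristic $p>0$, and $1,e'$ in characteristic zero.

3. For a multipartition, the row permutation module and the Specht module are induced from those of its components. Induction is exact, so Theorems 5.1 and 5.5 hold at every level.

4. The set $\mathcal C$ is the smallest set of columns which works for all partitions and charges. For an individual partition fewer relations may suffice, and we do not determine that minimum.

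**Example.** We return to the closing example of [F], where $e=2$ and $\pi=(8,4)$, but allow any $Q_{01}=t_{01}u^2+Puu'+t_{10}u'^{\,2}$. Then $N=t_{01}t_{10}$. At the node $(1,4)$ we have $f=g=2$, and
$$\hat g^{(1,4)}=\Big(\sigma_\varnothing+P\sigma_{(1)}+(P^2-N)\big(\sigma_{(2)}+\sigma_{(1^2)}+P\sigma_{(2,1)}+(P^2-2N)\sigma_{(2^2)}\big)\Big)\psi^0.$$
Setting $P=2$ and $N=1$ recovers Fayers's coefficients $1,2,3,3,6,6$.

The relation at $(1,3)$ always follows from the one at $(1,2)$, and so does the relation at $(1,4)$ when $P$ is invertible. For the usual parameters over a field of characteristic other than $2$, the module $S^{(8,4)}$ is therefore defined by the relations at $(1,1)$ and $(1,2)$ alone.
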